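\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Connected Components of the Space of Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inner functions of the unit disc under the uniform norm. We prove that $u$ and $zu$ lie in the same connected component if and only if $|u|$ is bounded away from $1$ along some radius. This characterizes the invariant components considered by V.~Nestoridis. We also prove that the inner functions form a retract of a uniform neighbourhood in $L^\infty$. Hence the space is locally contractible, and its components are open and path connected. As an application we determine when two inner functions $u$ and $v$ become connected after multiplication by a power of $u$.
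\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Denote by $\D$ the unit disc, by $\T$ its boundary and by $m$ the normalized Lebesgue measure on $\T$. We regard the algebra $H^\infty$ of bounded analytic functions in $\D$ as a subalgebra of $L^\infty=L^\infty(\T)$, and $\|\cdot\|$ stands for the uniform norm. A function $u\in H^\infty$ is inner if $|u|=1$ almost everywhere on $\T$. The inner functions form a closed subset $\I$ of $H^\infty$. We write $u\sim v$ when $u$ and $v$ belong to the same connected component of $\I$. Multiplication by an inner function is an isometry, so it preserves this relation. Every $u\in\I$ is joined by a path to its unimodular multiples and to its Frostman shifts $(u-a)/(1-\ol a u)$, $a\in\D$. See \cite{Garnett} for background.

The finite Blaschke products of a given degree form a component of $\I$. The other components are much harder to describe. D.~Herrero \cite{Herrero} showed that $u\sim v$ forces the argument of $v/u$ to have uniformly bounded oscillation on the arcs where both functions are analytic. V.~Nestoridis studied whether a component is \emph{invariant}, that is, mapped into itself by multiplication by $z$. He proved that the component of $\exp((z+1)/(z-1))$ is invariant \cite{Nest1}, and he found a family of infinite Blaschke products whose components are not \cite{Nest2}. A.~Nicolau and D.~Su\'arez \cite{NS} worked in the larger set of products $uh$ with $u\in\I$ and $h$ invertible in $H^\infty$. They proved that every inner function can be joined in this set to a product $uh$ in which $u$ is a finite product of interpolating Blaschke products. Their set is open in $H^\infty$, so nearby functions can be joined in it by a segment. Nothing of this kind is available in $\I$.

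To our knowledge two basic problems have remained open. The first is to characterize the invariant components. The second is to decide whether $\I$ is locally connected and its components are path connected. We solve both.

An inner function is called one-component if one of its level sets $\{|u|<c\}$, $0<c<1$, is non-empty and connected. This class was introduced by B.~Cohn \cite{Cohn}, and it turns out to govern the first problem.

\begin{theorem}\label{Thm1}
For a non-constant inner function $u$ the following are equivalent.
\begin{itemize}
\item[(a)] $u\sim zu$.
\item[(b)] $z^ju\sim z^lu$ for some integers $0\le j<l$.
\item[(c)] For some $0<c<1$, the set $\{z\in\D:|u(z)|<c\}$ has a component whose closure meets $\T$.
\item[(d)] $\limsup_{r\to1^-}|u(r\zeta)|<1$ for some $\zeta\in\T$.
\item[(e)] $u\sim Bw$, where $w$ is inner and $B$ is an infinite one-component interpolating Blaschke product.
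\end{itemize}
\end{theorem}

The proof, given in Section~\ref{Sec2}, is built on two ideas from the work of A.~Nicolau and A.~Reijonen \cite{NR}. They use Hall's lemma to turn a connected piece of a level set into a pointwise bound for $|u|$, and they produce one-component functions by inserting a chain of zeros with constant hyperbolic spacing. In \cite{NR} the chain is inserted by multiplication. Here that could change the component, so we create the chain by deforming $u$ inside $\I$. Sliding the chain by one step then gains or loses one zero.

Recall that a Blaschke product is indestructible if all its Frostman shifts are Blaschke products.

\begin{corollary}\label{Cor2}
A component of $\I$ which is not invariant contains only indestructible Blaschke products and constants.
\end{corollary}

Our second result describes the local structure of $\I$.

\begin{theorem}\label{Thm3}
There are absolute constants $\e_0,C>0$ and a continuous map
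$$\mathcal R:\{F\in L^\infty:\dist(F,\I)<\e_0\}\longrightarrow\I$$
such that $\|\mathcal R(F)-F\|\le C\dist(F,\I)$ for all $F$. In particular $\mathcal R$ is the identity on $\I$.
\end{theorem}

\begin{corollary}\label{Cor4}
The space $\I$ is locally contractible. Its components are open and path connected, and distinct components are at distance at least $2\e_0$.
\end{corollary}

These results are proved in Section~\ref{Sec3}. They rest on the following decomposition, which holds for every inner function with the same constant. The function $\sigma$ in the statement has radial limits almost everywhere by the local Fatou theorem, and we identify it with its boundary function.

\begin{theorem}\label{Thm5}
Let $0<c_0<c_1<1$ and let $\Th$ be inner. Let $\sigma$ be a bounded analytic function on $\{|\Th|>c_0\}$ such that $|\sigma|\le M$ on $\{c_0<|\Th|<c_1\}$. Then there is $a\in H^\infty$ with
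$$\sigma-\Th\ol a\in H^\infty,\qquad \|a\|\le C(c_0,c_1)\,M.$$
\end{theorem}

Taking $\sigma=k/\Th$ we see that every $k\in H^\infty$ is congruent modulo $\Th H^\infty$ to a function in $H^\infty\cap\Th^2\ol{H^\infty}$ of norm at most $C\|k\|$, with $C$ absolute. For $\Th=z^n$ this is provided by the de la Vall\'ee Poussin means. For interpolating Blaschke products a result of this type is due to S.~Vinogradov \cite{Vin}; see also \cite{Dya}.

In Section~\ref{Sec4} we apply Theorem~\ref{Thm3} to arbitrary pairs of inner functions. Condition (ii) below refines Herrero's necessary condition, and it becomes sufficient once a common factor is allowed.

\begin{theorem}\label{Thm6}
For inner functions $u$ and $v$, with $u$ non-constant, the following are equivalent.
\begin{itemize}
\item[(i)] $u^nu\sim u^nv$ for some integer $n\ge0$.
\item[(ii)] There are $0<c<1$ and a bounded analytic function $\psi$ on $\{|u|>c\}$ such that $v=ue^\psi$ on this set.
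\end{itemize}
\end{theorem}

If the common factor may be chosen freely, no obstruction is left.

\begin{corollary}\label{Cor7}
For any inner functions $u$ and $v$ there is a power $W$ of an interpolating Blaschke product such that $Wu\sim Wv$.
\end{corollary}

We also describe explicitly the component of the atomic singular inner function. We have not been able to decide whether one can always take $n=0$ in Theorem~\ref{Thm6}, and the paper closes with this question.

\section{Proofs of Theorem~\ref{Thm1} and Corollary~\ref{Cor2}}\label{Sec2}

For a unimodular function $U\in L^\infty$ we put
$$K(U)=\{g\in H^\infty: U\ol g\in H^\infty\}.$$
This is a weak-star closed subspace of $H^\infty$. We begin with a necessary condition for $u\sim v$.

\begin{lemma}\label{Lem8}
If $u\sim v$, then there are $0<c<1$ and a bounded analytic function $\psi$ on $\{|u|>c\}$ such that $v=ue^\psi$ on this set.
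\end{lemma}

\noindent\emph{Proof.}
Fix $z\in\D$. For $f\in L^\infty$ let $N(f)$ be the distance from $f$ to $H^2$ in the $L^2$ space of the Poisson measure at $z$. Then $N$ is a seminorm, $N(hf)\le\|h\|N(f)$ for $h\in H^\infty$, and $N(\ol w)^2=1-|w(z)|^2$ for $w\in\I$. The last formula gives $N(\ol{w_1w_2})\le N(\ol w_1)+N(\ol w_2)$ for $w_1,w_2\in\I$. If $\|w_1-w_2\|\le1/2$, the identity $\ol w_2=\ol w_1+(w_1-w_2)\ol{w_1w_2}$ therefore yields $N(\ol w_2)\le3N(\ol w_1)$. That is,
\begin{equation}\label{compare}
1-|w_2(z)|^2\le9\,(1-|w_1(z)|^2),\qquad z\in\D.
\end{equation}

Since $u$ and $v$ lie in a connected subset of $\I$, there are inner functions $u=w_0,w_1,\dots,w_n=v$ with $\|w_{j+1}-w_j\|<1/4$. By \eqref{compare} we can choose $c<1$ so that $|w_j|>1/2$ on $\{|u|>c\}$ for all $j$. On this set $|w_{j+1}/w_j-1|<1/2$, and we take $\psi=\sum_j\log(w_{j+1}/w_j)$ with principal logarithms. \hfill$\Box$

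\medskip

\noindent\emph{Proof of Theorem~\ref{Thm1}.}
The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are clear.

\smallskip
(c)$\Rightarrow$(d). We need only a weak form of Hall's lemma, which follows by reflection. Suppose that $\|f\|\le1$ and that $|f|\le c$ on an arc $\gamma\subset\D\setminus\{0\}$ along which the argument of $z$ increases by exactly $\pi/2$. After a rotation, $\gamma$ joins the positive real axis to the positive imaginary axis. The four arcs $\pm\gamma$, $\pm\ol\gamma$ form a closed curve which winds once around $0$. On this curve the analytic function $f(z)f(-z)\ol{f(\ol z)f(-\ol z)}$ is bounded by $c$. Hence $|f(0)|\le c^{1/4}$.

Now let $\Omega$ be a component of $\{|u|<c\}$ whose closure contains a point of $\T$, say $1$. Fix $z_0\in\Omega$ and put $\varphi_r(z)=(z-r)/(1-rz)$. For $r$ close to $1$, the connected open set $\varphi_r(\Omega)$ contains the point $\varphi_r(z_0)$, which is close to $-1$, and also points arbitrarily close to $1$. So it contains either $0$ or an arc $\gamma$ as above. Taking $f=u\circ\varphi_r^{-1}$ we get $|u(r)|\le c^{1/4}$.

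\smallskip
(b)$\Rightarrow$(d). The obstruction here is a winding number, in the spirit of \cite{Nest2}. Put $u_0=z^ju$. By Lemma~\ref{Lem8}, $z^{l-j}=e^\psi$ on $\{|u_0|>c\}$ for some $c<1$ and some analytic $\psi$. Choose $c'<1$ larger than $c$ and $|u_0(0)|$, so that $u_0'\ne0$ on $\{|u_0|=c'\}$. Let $\Omega$ be the component of $\{|u_0|<c'\}$ containing $0$. If $\Omega$ were relatively compact in $\D$, we would have
$$0=\int_{\partial\Omega}\psi'\,dz=\int_{\partial\Omega}\frac{l-j}{z}\,dz=2\pi i(l-j).$$
Hence $u_0$ satisfies (c). So $u_0$ satisfies (d), and then so does $u$.

\smallskip
(d)$\Rightarrow$(e) and (d)$\Rightarrow$(a). We pass to the upper half-plane by a conformal map sending $\zeta$ to $0$ and $0$ to $i$. The function $z$ becomes a unimodular multiple of $b(z)=(z-i)/(z+i)$, and there is $c<1$ such that $|u(iy)|\le c$ for $0<y\le1$.

We first construct approximate step functions in $K(u)$. For $n\ge1$ let $y=2^{-n}$ and $a=u(iy)$, and put
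$$p=\frac{iy}{z+iy}\,(1-\ol a u),\qquad p^*=\frac{-iy}{z-iy}\,(u-a),\qquad e_n=\frac{p+\ol a\,p^*}{1-|a|^2}.$$
Both $p$ and $p^*$ are bounded and analytic, and $p^*=u\ol p$ on $\R$. Hence $e_n\in K(u)$. With $\tau=(u-a)(z+iy)/(z-iy)$ we have
$$e_n=\frac{iy}{z+iy}\cdot\frac{1-\ol au-\ol a\tau}{1-|a|^2},\qquad 1-e_n=\frac{z}{z+iy}\cdot\frac{1-\ol au+\ol a\tau}{1-|a|^2}.$$
The Schwarz--Pick lemma gives $|\tau|\le2$. So, with $A=4/(1-c^2)$,
\begin{equation}\label{step}
|e_n(z)|\le \frac{A\,2^{-n}}{|z|},\qquad |1-e_n(z)|\le A\,2^n|z|.
\end{equation}

Fix a large integer $L$. Given a bounded sequence $\beta=(\beta_j)_{j\ge0}$, define $(\alpha_n)_{n\ge0}$ by $\alpha_{jL}=\beta_j$ and linear interpolation. Then $|\alpha_n|\le\|\beta\|_\infty$ and $|\alpha_n-\alpha_{n-1}|\le2\|\beta\|_\infty/L$. Set
$$T\beta=\alpha_0+\sum_{n\ge1}(\alpha_n-\alpha_{n-1})e_n .$$
Suppose that $2^{-N-1}<|z|\le2^{-N}$ with $N\ge0$, or that $|z|>1$ and $N=0$. By \eqref{step},
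$$|T\beta(z)-\alpha_N|\le\frac{2\|\beta\|_\infty}{L}\Big(\sum_{n\le N}|1-e_n(z)|+\sum_{n>N}|e_n(z)|\Big)\le\delta\|\beta\|_\infty,\qquad \delta=\frac{8A}{L}.$$
The same estimate shows that the partial sums are uniformly bounded. They converge almost everywhere on $\R$, so $T\beta\in K(u)$. Put $q=2^{-L}$ and $\lambda_j=iq^j$. We have shown that
$$\|T\beta\|\le(1+\delta)\|\beta\|_\infty,\qquad \sup_j|T\beta(\lambda_j)-\beta_j|\le\delta\|\beta\|_\infty .$$
Choose $L$ so large that $c(1+\delta)<1-\delta$. A Neumann series gives $k\in K(u)$ with $k(\lambda_j)=-u(\lambda_j)$ for all $j\ge0$ and $\|k\|\le c(1+\delta)/(1-\delta)<1$.

Let $k^*=u\ol k\in H^\infty$ and consider the generalized Frostman shifts (compare \cite{Crofoot})
$$u_t=\frac{u+tk}{1+tk^*},\qquad 0\le t\le1.$$
They are inner, because $|u+tk|=|1+tk^*|$ on $\R$, and they depend continuously on $t$. The function $u_1$ vanishes at every $\lambda_j$. Hence $u\sim u_1=B_0w$, where $w$ is inner and
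$$B_t(z)=\prod_{j\ge0}\frac{z-iq^{j+t}}{z+iq^{j+t}} .$$
The Blaschke product $B_0$ is interpolating. Every point $iy$ with $0<y\le1$ lies within a fixed hyperbolic distance of its zeros, so $\sup_{0<y\le1}|B_0(iy)|<1$. By \cite[Corollary~3]{NR}, an infinite Blaschke product with zeros in a Stolz angle is one-component exactly when its modulus stays away from $1$ on the radius to the vertex. This proves (e).

Finally we slide the chain. For real $x\ne0$,
$$|\partial_t\arg B_t(x)|\le2\log\frac1q\,\sum_{j\ge0}\frac{|x|\,q^{j+t}}{x^2+q^{2(j+t)}}\le\frac{4\log(1/q)}{1-q}.$$
So $t\mapsto B_t$ is a path in $\I$, and $B_0\sim B_1$. Since $B_0=bB_1$, we get $bB_0\sim bB_1=B_0$. Therefore $bu\sim bB_0w\sim B_0w\sim u$, which is (a).

\smallskip
(e)$\Rightarrow$(a). The connected level set of $B$ contains infinitely many zeros, so $B$ satisfies (c). By what we have proved, $B\sim zB$. Hence $u\sim Bw\sim zBw\sim zu$. \hfill$\Box$

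\medskip

\noindent\emph{Proof of Corollary~\ref{Cor2}.}
Suppose that a Frostman shift $w$ of a non-constant inner function $u$ has a non-trivial singular factor. Then $w$ has radial limit $0$ at some point \cite[Chap.~II, Theorem~6.2]{Garnett}. Theorem~\ref{Thm1} gives $w\sim zw$. As $u\sim w$, the component of $u$ is invariant. \hfill$\Box$

\section{Proofs of Theorems~\ref{Thm3} and~\ref{Thm5} and Corollary~\ref{Cor4}}\label{Sec3}

We write $\Delta=\partial\ol\partial$. The proof of Theorem~\ref{Thm5} follows the duality scheme of Wolff and Uchiyama (see \cite[Chap.~VIII]{Garnett} and \cite{Treil}). However, the usual bound by the $H^1$ norm of the test function $D$ is too weak here. We replace $|D|$ by a subharmonic function whose boundary values are comparable to $|\ol D+\Th D|$. Its Laplacian is estimated as in the Stein--Weiss theory of harmonic vectors.

\medskip

\noindent\emph{Proof of Theorem~\ref{Thm5}.}
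We may assume that $\Th$ is non-constant and $M=1$. Constants, including those implicit in $\lesssim$, depend only on $c_0$ and $c_1$. The main step is the inequality
\begin{equation}\label{main}
\Big|\int_\T\sigma D\,dm\Big|\lesssim\int_\T|\ol D+\Th D|\,dm,\qquad D\in zH^\infty .
\end{equation}
Let $D\not\equiv0$. The next computations take place off the discrete set of zeros of $\Th D$, with local branches of the square roots. Put
$$J=\mathbf 1_{\{c_0<|\Th|<c_1\}}\Big(\frac{|D'|^2}{|D|}+|D||\Th'|^2\Big).$$

Let $s=\Th^{1/2}$, and define
$$\Phi=D\cdot\big(2s,\ 1+s^2,\ i(1-s^2)\big)\in\C^3,\qquad X=\re\Phi,\qquad V=|X|.$$
Then
$$V^2=4(\re sD)^2+|\ol D+\Th D|^2=(1+|\Th|)^2|D|^2+4\re(\Th D^2).$$
So $V$ is single-valued, bounded and continuous in $\D$, with $V(0)=0$. Its radial limits equal $\sqrt2\,|\ol D+\Th D|$ almost everywhere. For the bilinear form $[x,y]=-x_1y_1+x_2y_2+x_3y_3$, a direct calculation gives
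$$[\Phi,\Phi]=0,\qquad [\Phi,X]=\tfrac12[\Phi,\ol\Phi]=(1-|\Th|)^2|D|^2,\qquad |\Phi|^2=2(1+|\Th|)^2|D|^2\le8|D|^2 .$$
In particular $X\ne0$. Write $\Phi'=\lambda X+E$, with $\lambda\in\C$ and $E$ orthogonal to $X$ in the Euclidean sense. Since $X$ is harmonic and $\partial X=\Phi'/2$, we have $\Delta(V^2)=|\Phi'|^2/2$ and $\partial V=\lambda V/2$. Hence
$$\Delta V=\frac{|E|^2}{4V}.$$
Differentiating $[\Phi,\Phi]=0$ gives $\lambda[\Phi,X]=-[\Phi,E]$. Thus $|\lambda X|\le8(1-|\Th|)^{-2}|E|$, and $|\Phi'|\le9(1-|\Th|)^{-2}|E|$. Moreover $2D=\Phi_2-i\Phi_3$ and $2\Th D=\Phi_2+i\Phi_3$, so $|D'|+|D\Th'|\le3|\Phi'|$. As $V\le\sqrt8\,|D|$, we conclude that
\begin{equation}\label{lap1}
\Delta V\gtrsim J .
\end{equation}

Choose smooth functions $\chi,\eta:[0,1]\to[0,1]$ as follows. The function $\chi$ vanishes near $[0,c_0]$ and equals $1$ near $[c_1,1]$. The function $\eta$ is compactly supported in $(c_0,c_1)$ and equals $1$ on the support of $\chi'$. We use the same letters for $\chi(|\Th|)$ and $\eta(|\Th|)$. Their gradients are $O(|\Th'|)$ and their Laplacians are $O(|\Th'|^2)$.

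Let $Y=D^{1/2}\sigma$ and $P=\eta^2|Y|^2=\eta^2|D||\sigma|^2$. On the support of $\eta$ we have $|Y|^2\le|D|$. Therefore
\begin{equation}\label{lap2}
\Delta P=\eta^2|Y'|^2+2\re\big(\ol\partial(\eta^2)\,Y'\,\ol Y\big)+|Y|^2\Delta(\eta^2)\ge\tfrac12\eta^2|Y'|^2-CJ .
\end{equation}
Next,
$$\Delta(\chi\sigma D)=\sigma D\,\Delta\chi+\ol\partial\chi\,\big(Y'D^{1/2}+\tfrac12\sigma D'\big),$$
and this vanishes unless $\eta=1$. Hence
\begin{equation}\label{lap3}
|\Delta(\chi\sigma D)|\le\tfrac12\eta^2|Y'|^2+CJ .
\end{equation}

By \eqref{lap1}--\eqref{lap3}, for a suitable constant $C_1$ the function
$$Q=C_1V+P-\re(\chi\sigma D)$$
is subharmonic off a discrete set. It is continuous, so it is subharmonic in $\D$. It is also bounded, and $Q(0)=0$. Along almost every radius we eventually have $\chi=1$ and $P=0$. Consequently
$$0\le\sqrt2\,C_1\int_\T|\ol D+\Th D|\,dm-\re\int_\T\sigma D\,dm .$$
Multiplying $\sigma$ by a unimodular constant we obtain \eqref{main}.

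Now let $A_1,A_2\in zH^\infty$ and $G=\ol A_1+\Th A_2$. For $D_1=A_1+A_2$ and $D_2=i(A_2-A_1)$ we have, on $\T$,
$$\ol D_1+\Th D_1=G+\Th\ol G,\qquad \ol D_2+\Th D_2=i(G-\Th\ol G),\qquad 2A_2=D_1-iD_2 .$$
So \eqref{main} gives $|\int\sigma A_2\,dm|\lesssim\|G\|_{L^1}$. Thus $G\mapsto\int\sigma A_2\,dm$ is a well-defined bounded functional on a subspace of $L^1$. By the Hahn--Banach theorem there is $a\in L^\infty$ with $\|a\|\lesssim1$ and
$$\int_\T(\ol A_1+\Th A_2)\,\ol a\,dm=\int_\T\sigma A_2\,dm,\qquad A_1,A_2\in zH^\infty .$$
Taking $A_2=0$ we get $a\in H^\infty$. Taking $A_1=0$ we get $\sigma-\Th\ol a\in H^\infty$. \hfill$\Box$

\medskip

The next lemma allows us to correct a nearly inner function to an inner one.

\begin{lemma}\label{Lem9}
Let $f\in H^\infty$ satisfy $3/4\le|f|\le5/4$ on $\T$. Put $U=f/|f|$ on $\T$ and $G_f=\{z\in\D:|f(z)|>1/2\}$. There is an absolute constant $C_0\ge1$ such that the following hold.
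\begin{itemize}
\item[(i)] If $\sigma$ is bounded and analytic on $G_f$, then there is $b\in H^\infty$ with $\sigma-U\ol b\in H^\infty$ and $\|b\|\le C_0\sup_{G_f}|\sigma|$.
\item[(ii)] If $|f|^2$ is the boundary function of an analytic function $\mu$ on $G_f$ with $|\mu-1|\le d\le1/2$, then there is $g\in K(U)$ with $\|g-1\|\le2C_0d$.
\item[(iii)] If $g\in K(U)$ and $\|g-1\|\le1/2$, then $U\ol g/g$ is inner and $\|U\ol g/g-U\|\le4\|g-1\|$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.}
Write $f=\Th O^2$ with $\Th$ inner and $O$ outer. Then $3/4\le|O|^2\le5/4$ in $\D$, so $\{|\Th|>2/3\}\subset G_f$. On $\T$ we have $U\ol O=\Th O$. Theorem~\ref{Thm5}, applied to $\sigma/O$ with $c_0=2/3$ and $c_1=5/6$, gives $a\in H^\infty$ with $\sigma-\Th O\ol a\in H^\infty$. So $b=Oa$ satisfies (i).

For (ii), apply (i) to $\sigma=f(\mu^{-1/2}-1)$. This function is bounded by $2d$ and has boundary values $U-f$. Then $U(1-\ol b)=f+(\sigma-U\ol b)\in H^\infty$, and we take $g=1-b$.

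For (iii), note that $g$ is invertible in $H^\infty$. Hence the unimodular function $U\ol g/g$ belongs to $H^\infty$, and the estimate is immediate. \hfill$\Box$

\medskip

\noindent\emph{Proof of Theorem~\ref{Thm3}.}
Let $\e_0=1/(200C_0)$, $\delta(F)=\dist(F,\I)$ and $\mathcal N=\{F\in L^\infty:0<\delta(F)<\e_0\}$. We start with Dugundji's construction. Take a locally finite partition of unity $\{t_\alpha\}$ on $\mathcal N$ such that the support of $t_\alpha$ lies in an open ball $\mathcal B_\alpha$ with centre $F_\alpha\in\mathcal N$ and radius $\delta(F_\alpha)/2$. Choose $u_\alpha\in\I$ with $\|u_\alpha-F_\alpha\|\le2\delta(F_\alpha)$. Then $\|u_\alpha-F\|\le5\delta(F)$ for $F\in\mathcal B_\alpha$. Put
$$f_F=\sum_\alpha t_\alpha(F)\,u_\alpha,\qquad U_F=\frac{f_F}{|f_F|},\qquad \mu_F=f_F\sum_\alpha\frac{t_\alpha(F)}{u_\alpha}.$$
We have $\|f_F-F\|\le5\delta(F)$, and $\|u_\alpha-f_F\|\le10\delta(F)$ whenever $F\in\mathcal B_\alpha$. For these $\alpha$ it follows that $|u_\alpha|\ge1/4$ on $G_{f_F}$. So $\mu_F$ is analytic on $G_{f_F}$, satisfies $|\mu_F-1|\le40\delta(F)$ there, and has boundary values $|f_F|^2$. By Lemma~\ref{Lem9}(ii), the convex set
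$$S(F)=\{g\in K(U_F):\|g-1\|<100\,C_0\,\delta(F)\}$$
is not empty.

We claim that $S$ is lower semicontinuous. Fix $F_0\in\mathcal N$ and $g_0\in S(F_0)$, and put $p=U_{F_0}\ol g_0\in H^\infty$. For $F$ near $F_0$ only finitely many indices $\alpha$ occur, and for each of them both $F$ and $F_0$ lie in $\mathcal B_\alpha$. Hence the formula for $\mu_{F_0}$ also makes sense on $G_{f_F}$, where $|\mu_{F_0}-1|\le40\delta(F_0)$ and $|f_{F_0}|\ge1/4$. The function
$$\sigma_F=\bigg(\frac{f_F\,\mu_F^{-1/2}}{f_{F_0}\,\mu_{F_0}^{-1/2}}-1\bigg)p$$
is analytic on $G_{f_F}$ and has boundary values $U_F\ol g_0-p$. Its supremum is $O\big(\sum_\alpha|t_\alpha(F)-t_\alpha(F_0)|\big)$. Lemma~\ref{Lem9}(i) gives $b_F\in H^\infty$ with $g_0-b_F\in K(U_F)$ and $\|b_F\|\to0$ as $F\to F_0$. Since $\delta$ is continuous, $g_0-b_F\in S(F)$ for $F$ near $F_0$. This proves the claim.

Michael's theorem \cite{Michael} states that a lower semicontinuous map from a metric space to the non-empty closed convex subsets of a Banach space has a continuous selection. Applying it to the closures of the sets $S(F)$, we get a continuous map $F\mapsto g_F\in K(U_F)$ with $\|g_F-1\|\le100C_0\delta(F)\le1/2$. Define
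$$\mathcal R(F)=U_F\,\ol{g_F}/g_F\quad\text{for }F\in\mathcal N,\qquad \mathcal R(F)=F\quad\text{for }F\in\I .$$
By Lemma~\ref{Lem9}(iii), $\mathcal R(F)$ is inner. Since $\|U_F-f_F\|\le10\delta(F)$, we have $\|\mathcal R(F)-F\|\le(400C_0+15)\delta(F)$. The map $\mathcal R$ is continuous on $\mathcal N$, and this estimate gives continuity at the points of $\I$. \hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary~\ref{Cor4}.}
If $u,v\in\I$ and $\|u-v\|<2\e_0$, then $t\mapsto\mathcal R((1-t)v+tu)$ is a path in $\I$ from $v$ to $u$. So the path components are open, they coincide with the components, and they are at mutual distance at least $2\e_0$. For $r<\e_0$ the same formula contracts $\{v\in\I:\|v-u\|<r\}$ to $u$ inside the concentric ball of radius $(C+1)r$. \hfill$\Box$

\section{Components of multiples of inner functions}\label{Sec4}

We first show that a high power of $u$ can absorb a bounded change of argument.

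\begin{lemma}\label{Lem10}
Given $0<c<1$ and $M>0$, there is $n_0$ with the following property. Let $u$ be a non-constant inner function. Let $\psi$ be analytic on $G=\{|u|>c\}$, with $|\psi|\le M$ and with purely imaginary boundary values. Then $\dist(u^ne^{\psi},\I)<\e_0$ for all $n\ge n_0$.
\end{lemma}

\noindent\emph{Proof.}
Below, $o(1)$ denotes quantities which tend to $0$ as $n\to\infty$ at a rate depending only on $c$ and $M$. Put $U=u^ne^\psi$ on $G$. Theorem~\ref{Thm5}, with $\Th=u$, $c_0=c$ and $c_1=(1+c)/2$, gives $a\in H^\infty$ such that $\|a\|=o(1)$ and
$$f=U-u\ol a\in H^\infty .$$

We use the following maximum principle. Let $h$ be subharmonic on $G$, with $h\le A$ and with radial limits at most $\e$ almost everywhere, where $A,\e\ge0$. Then
$$h\le\e+A\,\frac{\log|u|}{\log c}\qquad\text{on }G .$$
Indeed, the positive part of the difference of the two sides, extended by zero, is a bounded subharmonic function in $\D$ whose radial limits vanish almost everywhere.

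Apply this to $|f-U|$ and to $\pm\re\psi$. We find that $|f-U|=o(1)$ and $\re\psi=o(1)$ on $G_n=\{|u|^n\ge1/4\}$. In particular, for large $n$ we have $|U|\ge1/5$ on $G_n$, and $|f|<1/3$ where $|u|^n=1/4$. The function equal to $(|f|-1/3)^+$ on $\D\setminus G_n$ and to $0$ on $G_n$ is then bounded and subharmonic, with zero radial limits almost everywhere. So it vanishes, and $G_f\subset G_n$.

On $G_f$ define $\mu=f\,(1/U-a/u)$. Its boundary values are $f\,(\ol U-\ol u a)=|f|^2$, and
$$\mu-1=\frac{f-U}{U}-\frac{fa}{u}=o(1).$$
By Lemma~\ref{Lem9}(ii) and (iii), $\dist(f/|f|,\I)=o(1)$. Since $\|f/|f|-U\|=o(1)$ on $\T$, the lemma follows. \hfill$\Box$

\medskip

\noindent\emph{Proof of Theorem~\ref{Thm6}.}
If (i) holds, then (ii) follows from Lemma~\ref{Lem8} applied to $u^{n+1}$ and $u^nv$. Assume (ii). The boundary values of $\psi$ are purely imaginary, because $u$ and $v$ are inner. By Lemma~\ref{Lem10}, for large $n$ the path $t\mapsto u^{n+1}e^{t\psi}$, $0\le t\le1$, lies in the domain of $\mathcal R$. Its image under $\mathcal R$ joins $u^{n+1}$ to $u^nv$ in $\I$. \hfill$\Box$

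\medskip

\noindent\emph{Proof of Corollary~\ref{Cor7}.}
Write $v=ue^{i\phi}$ on $\T$, with $\phi$ real and $|\phi|\le\pi$, and fix $n>2\pi/\e_0$. By P.~Jones' form of the Douglas--Rudin theorem \cite{Jones}, every unimodular function in $L^\infty$ is a uniform limit of quotients of interpolating Blaschke products. Choose such products $B_1,B_2$ with $\|e^{i\phi/n}-B_1/B_2\|<\e_0/(2n)$. Then $\|B_1-B_2\|<\e_0$ and $\|uB_1^n-vB_2^n\|<\e_0$. Corollary~\ref{Cor4} gives $uB_2^n\sim uB_1^n\sim vB_2^n$, and we take $W=B_2^n$. \hfill$\Box$

\medskip

For the atomic singular inner function no common factor is needed, and its component can be written down.

\begin{example}\label{Ex11}
In the upper half-plane, an inner function $v$ satisfies $v\sim e^{iz}$ if and only if it is analytic across $\R$ and $v(x)=e^{i(x+\phi(x))}$, where $\phi$ is real and both $\phi$ and $\phi'$ are bounded on $\R$.

If $v\sim e^{iz}$, Lemma~\ref{Lem8} gives $v=e^{iz+\psi}$ with $\psi$ bounded and analytic in a horizontal strip adjacent to $\R$. The boundary values of $\psi$ are imaginary, so $\psi$ extends by reflection. The function $\phi=-i\psi$ then has the stated properties.

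Conversely, let $v$ be as stated, with zeros $x_k+iy_k$, and let $P_t$ be the Poisson kernel. For some $\alpha\ge0$ we have
$$1+\phi'(x)=\alpha+2\pi\sum_kP_{y_k}(x-x_k).$$
Convolving with $P_t$, we see that $v_t=e^{i(x+P_t*\phi)}$ is the boundary function of an inner function, with zeros $x_k+i(y_k+t)$. Since $\phi$ is bounded and Lipschitz, $t\mapsto v_t$ is continuous on $[0,\infty)$. Hence $v\sim v_{2n}$ for every $n$. The function $\psi=iP_{2n}*\phi$ extends analytically to the strip $|\operatorname{Im}z|<n$, where it is bounded by $2\|\phi\|$. Apply Lemma~\ref{Lem10} to $u=e^{iz/n}$, $c=1/e$ and $s\psi$, $0\le s\le1$. For large $n$, the path $s\mapsto\mathcal R(e^{ix+s\psi})$ is defined and joins $e^{iz}$ to $v_{2n}$.
\end{example}

Condition (ii) of Theorem~\ref{Thm6} is necessary for $u\sim v$, by Lemma~\ref{Lem8}. The proof of Theorem~\ref{Thm1} shows that it is sufficient when $v=zu$, and Example~\ref{Ex11} shows that it is sufficient when $u$ is the atomic singular inner function. A positive answer to the following question would complete the description of the components of $\I$.

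\begin{question}
Does condition \textup{(ii)} of Theorem~\ref{Thm6} always imply $u\sim v$?
\end{question}

\end{document}
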